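# Exponentially Many Stable States of Synchronized Oscillation and Death in Ecological Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chimera-like coexistence of synchronized oscillation and death (CSOD) was found in simulations of a ring of Rosenzweig–MacArthur oscillators. We prove that CSOD states exist and are exponentially stable. At strong coupling we determine, on every strongly connected network, which sets of patches can survive and which of them support synchronized oscillation. Only the total weight of the set matters. At the original ecological parameters, every coupling strength $\sigma\ge0.8$ and every relative coupling range give more than $\exp(N/2)$ CSOD attractors on a large ring of $N$ nodes. This includes the ranges where the state was reported to be absent. We also obtain sharp bounds, valid on all these networks, on the coupling needed for local extinction and on the fraction of patches that can be lost.

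---

Identical oscillators with symmetric coupling need not behave identically. In a chimera state, coherent and incoherent oscillations occupy different parts of a network [1,2]. In chimera death, a similar division occurs among steady states [3].

Dutta and Banerjee [4] found a state intermediate between these two in a nonlocally coupled ring of vegetation–herbivore patches. In one domain the patches oscillate in synchrony, and in another they alternate irregularly between oscillation and zero vegetation. They called this state CSOD, mapped it numerically, and reported that it disappears when the relative coupling range exceeds about $0.37$. They also conjectured a link with inhomogeneous limit cycles. Later simulations found CSOD under power-law coupling, and showed that herbivores continue to oscillate in patches without vegetation [5].

The closest analytical work concerns two patches or steady patterns. Jansen [6] studied two diffusively coupled predator–prey populations. Messan and Kang [7] analyzed two-patch equilibria with one prey-free patch. Cygan, Marciniak-Czochra and Karch [8] constructed stable discontinuous steady states when one species does not diffuse. We know of no existence or stability proof for CSOD. This leaves a basic question: *which arrangements of oscillating and dead patches are attractors, and how many are there?*

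In this Letter we show that, at strong coupling, every arrangement with enough living patches is an attractor, whatever the network. The reason is an exact identity for the mean herbivore density on a limit cycle. We then prove stability at moderate coupling for almost all arrangements of suitable density, and derive limits on extinction that hold at every coupling. No simulations are used.

We consider the network

$$
\begin{aligned}
\dot V_i&=f(V_i)\,[F(V_i)-H_i],\\
\dot H_i&=[\beta f(V_i)-m]H_i+\sigma[(WH)_i-H_i],
\end{aligned}\tag{1}
$$

for $i=1,\dots,N$, where

$$
f(V)=\frac{\alpha V}{V+B},\qquad F(V)=\frac{r}{\alpha K}(K-V)(V+B).
$$

Here $V_i$ and $H_i$ are the vegetation and herbivore densities, and all parameters are positive. The matrix $W$ is nonnegative and irreducible, with unit row sums. The model of Ref. [4] is the ring on which $W$ averages over $P$ neighbors on each side, with range $\gamma=P/N$. We call the values used there *standard*:

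$$
r=K=\beta=0.5,\quad \alpha=1,\quad B=0.16,\quad m=0.2 .
$$

Let $\pi$ be the stationary distribution of $W$, and let $\Pi$ replace each entry of a vector by its $\pi$-mean. Unmarked norms are maximum norms. The mixing time $\tau$ is the first time at which $\|\exp[t(W-I)]-\Pi\|\le1/2$. On rings with $\gamma\ge\gamma_0>0$, all entries of $\exp(W-I)$ exceed $\mathrm{const}(\gamma_0)/N$. Doeblin's argument then bounds $\tau$ independently of $N$.

For an isolated patch, the interior equilibrium has $V=V_*=mB/(\alpha\beta-m)$. It is stable for $(K-B)/2<V_*<K$. For $0<V_*<(K-B)/2$ there is a unique limit cycle, born in a supercritical Hopf bifurcation. The integral of the divergence along this cycle is negative, so its nontrivial Floquet exponent is negative [9]. We assume throughout that the isolated patch oscillates, and put

$$
H_c=F(0)=F(K-B)=\frac{rB}{\alpha},\qquad F_m=\max F=\frac{r(K+B)^2}{4\alpha K},
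$$

$$
\rho_c=\frac{mK}{\alpha\beta(K-B)},\qquad \rho_H=\frac{m(K+B)}{\alpha\beta(K-B)} .
$$

The assumption means that $0<\rho_H<1$. Rare vegetation grows at the rate $(\alpha/B)(H_c-H_i)$. An empty patch therefore resists recolonization if its mean herbivore density exceeds $H_c$.

A *pattern* is a set $A$ of living patches. Its complement is $D$, its weight is $\rho=\pi(A)$, and $q=1-\rho$. On a ring, $\rho=|A|/N$. A state has pattern $A$ if $V_i>0$ on $A$ and $V_i\equiv0$ on $D$. *Stable* means exponentially stable (orbitally, for cycles) in all $2N$ variables. A stable state thus attracts an open set of strictly positive initial conditions.

**Theorem 1 (strong coupling).** *Given $\delta,\tau_0>0$, there is a $\sigma_0$, independent of $N$, such that the following holds for every network with $\tau\le\tau_0$, every $\sigma\ge\sigma_0$ and every $A$.*

*(a) If $\rho\ge\rho_H+\delta$, there is a stable periodic orbit with pattern $A$. As $\sigma\to\infty$, all $V_i$ with $i\in A$ and all $H_i$ converge, uniformly and in phase, to the cycle of an isolated patch with $\beta$ replaced by $\rho\beta$.*

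*(b) If $\rho_c+\delta\le\rho\le\rho_H-\delta$, there is a stable equilibrium with pattern $A$.*

*(c) If $\rho\le\rho_c-\delta$, no positive solution has $V_i\to0$ for all $i\in D$.*

For nonempty $D$ we call the orbits in (a) CSOD attractors. The two-domain state of Ref. [4] is obtained by choosing $D$ irregularly inside one arc. The same choice in (b) gives chimera death.

At the standard parameters, $\rho_c=10/17$ and $\rho_H=66/85$. Take the ring with $N=100$, any $P$ from $1$ to $50$, and large $\sigma$. Every pattern with 78 to 99 living patches is then a CSOD attractor, which gives more than $7\times10^{21}$ of them. Every pattern with 59 to 77 living patches is a stable steady state. No solution retains 58 or fewer.

For moderate coupling, call $A$ *$\varepsilon$-balanced* if $|\sum_{j\in A}W_{ij}-\rho|\le\varepsilon$ for all $i$. When $\varepsilon=0$, Eqs. (1) have solutions equal to $(V,X)$ on $A$ and $(0,Y)$ on $D$, where

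$$
\begin{aligned}
\dot V&=f(V)[F(V)-X],\\
\dot X&=[\beta f(V)-m]X+\sigma q(Y-X),\\
\dot Y&=-mY+\sigma\rho(X-Y).
\end{aligned}\tag{2}
$$

A cycle of Eqs. (2) is an inhomogeneous limit cycle of the kind proposed in Ref. [4].

**Theorem 2 (moderate coupling).** *Take the standard parameters, and fix $\sigma\ge0.8$ and $C_0,\tau_0>0$. There are an interval $J\subset(0.72,0.8)$ of positive length and an $\varepsilon>0$, independent of $N$, with the following property. If $W$ is symmetric, $W_{ij}\le C_0/N$ and $\tau\le\tau_0$, then every $\varepsilon$-balanced pattern with $\rho\in J$ carries a stable periodic orbit. As $\varepsilon\to0$, this orbit converges uniformly to a nonconstant cycle of Eqs. (2).*

On a ring with fixed $\gamma\in(0,1/2]$, a random pattern of given size is $\varepsilon$-balanced with probability tending to one, by Hoeffding's inequality [10] and a union bound. The binary entropy at $\rho=0.8$ exceeds $1/2$ in natural units. Large rings therefore have **more than $\exp(N/2)$ coexisting CSOD attractors at every range $\gamma$**. In particular, $\gamma\approx0.37$ is not a boundary of existence or stability.

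Balanced patterns can contain large coherent domains. If $2\gamma=u/v$ with integers $u,v$, divide the ring into $v$ equal cells. Keep the same arc alive in each cell, with any relative length below $\rho$, and place the dead patches at random in the remainder. Every coupling window spans $u$ periods, so the same inequality gives balance. This covers $(\sigma,\gamma)=(1.7,0.2)$ and $(2.4,0.1)$, the two CSOD parameter pairs displayed in Ref. [4]. The proof will also give $177\,100$ CSOD attractors for $N=100$ and $P=12$, on an interval of couplings below $2$.

**Theorem 3 (limits on extinction).** *For any network, any $\sigma$ and any positive solution, let $D=\{i:V_i(t)\to0\}$. If $D$ is nonempty, then*

$$
\sigma\ge\sigma_c=\frac{4mKB}{(K-B)^2},\qquad
\pi(D)\le\left(\frac{K-V_*}{K+V_*}\right)^2. \tag{3}
$$

*For every $\sigma>\sigma_c$, a CSOD attractor exists for some $\beta$ and some network. At the standard parameters the second bound is $(59/91)^2$, and stable states approach it arbitrarily closely.*

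We now explain how these states arise. Both existence proofs use the standard persistence of hyperbolic cycles, in a form that does not depend on the dimension.

**Lemma.** *Let a semiflow $\Phi$ have a $T$-periodic point $p$ with velocity $u$. Suppose that $\|D\Phi_{nT}(p)-u\ell\|\le1/4$ for an integer $n$ and a linear functional $\ell$ with $\ell(u)=1$. Let a flow $\tilde\Phi$ be sufficiently $C^1$-close to $\Phi$ in $(t,z)$, for $T/2\le t\le(n+1)T$ and $z$ in a fixed ball about $p$. Then $\tilde\Phi$ has a stable cycle passing near $p$, with period near $T$. The required closeness depends only on $n$, $T$, $\|\ell\|$, the radius and the $C^2$ bounds of $\Phi$. With $\ell=0$, the same holds for equilibria.*

*Proof.* The map $G(z)=\tilde\Phi_{nT-\ell(z-p)}(z)$ has $\|DG\|\le1/2$ on a small ball and almost fixes $p$. It therefore has a unique fixed point $\tilde z$ there, which is periodic. Modulo the flow direction, $DG(\tilde z)$ is the monodromy matrix, so all nontrivial multipliers have modulus at most $1/2$.

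After a time near $T$, the orbit returns to the hyperplane $\ell(z)=\ell(\tilde z)$ inside the ball. The return point is also fixed by $G$, so it equals $\tilde z$. When $\ell=0$, the map $G$ commutes with the flow, and its unique fixed point is an equilibrium. ∎

Iteration of $G$ from $p$ stays in the invariant face $V_D=0$. The Lemma therefore preserves the pattern.

*Proof of Theorem 1(a,b).* Fast dispersal leads to a shadow system (see, e.g., Ref. [11]):

$$
\dot V_i=f(V_i)[F(V_i)-h],\qquad
\dot h=h\Big[\beta\sum_j\pi_jf(V_j)-m\Big]. \tag{4}
$$

With $V_i=V$ on $A$ and $V_i=0$ on $D$, this is an isolated patch with efficiency $\rho\beta$. It has a limit cycle exactly when $\rho>\rho_H$.

Put $f_\rho=m/(\rho\beta)$ and $f_c=f(K-B)=m/(\rho_c\beta)$. Averaging $\dot h/h$, $\dot h$, $\dot V/f(V)$ and $\dot V$ over the cycle gives

$$
\langle f\rangle=f_\rho,\qquad \langle F\rangle=\langle h\rangle,\qquad
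\langle fF\rangle=\langle fh\rangle=f_\rho\langle h\rangle .
$$

Expanding $\langle(F-H_c)(f_c-f)\rangle$ with these relations, we obtain

$$
(f_c-f_\rho)\big(\langle h\rangle-H_c\big)
=\frac{rB}{K^2}\left\langle\frac{V(K-B-V)^2}{V+B}\right\rangle>0. \tag{5}
$$

Since $\rho>\rho_c$, it follows that $\langle h\rangle>H_c$, however large the cycle is.

The variational equation of Eqs. (4) splits into three parts.

1. Vegetation perturbations on $D$ have exponent $(\alpha/B)(H_c-\langle h\rangle)<0$.
2. Deviations from the $\pi$-weighted mean on $A$ obey a scalar equation with coefficient $\partial_V[f(F-h)]$. This is the divergence of the planar system minus $\dot h/h$, so its mean is negative [9].
3. The mean on $A$ and the perturbation of $h$ obey the planar variational equation, forced by the decaying perturbations on $D$.

Let $\Phi_t(V,H)$ be the solution of Eqs. (4) starting from $(V,\Pi H)$. By this splitting, $D\Phi_{nT}(p)$ converges exponentially to an operator $u\ell$. The constants are independent of $N$, $\pi$ and $A$, and uniform for $\rho_H+\delta\le\rho\le1$.

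It remains to compare $\Phi$ with the flow $\tilde\Phi$ of Eqs. (1). The operator $E(t)=\exp[\sigma t(W-I)]-\Pi$ satisfies $\|E(t)\|\le4\cdot2^{-\sigma t/\tau_0}$. With $\mathcal N_i=[\beta f(V_i)-m]H_i$,

$$
H(t)=\Pi H(0)+\int_0^t\Pi\mathcal N\,ds+E(t)H(0)+\int_0^tE(t-s)\mathcal N(s)\,ds .
$$

Omitting the last two terms gives $\Phi$. The nonlinearities act node by node, so their derivative bounds do not depend on $N$. Apply Gronwall's inequality to the integral equations for $(V,H)$ and to their derivatives in the initial data. On bounded time intervals, both $\tilde\Phi_t-\Phi_t$ and $D\tilde\Phi_t-D\Phi_t$ are then $O(2^{-\sigma t/\tau_0}+1/\sigma)$.

At $z_1=\tilde\Phi_{T/4}(z)$ we thus have $H-\Pi H=O(1/\sigma)$, so the velocity $u_1$ there is bounded. For $t\ge T/2$,

$$
\partial_t\tilde\Phi_t(z)=D\Phi_{t-T/4}(z_1)u_1+O(1/\sigma)=\partial_t\Phi_t(z)+O(1/\sigma).
$$

The last step holds because $\Phi$ depends on $H$ only through $\Pi H$, and $\Pi(W-I)=0$. The Lemma now gives (a).

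For $\rho_c<\rho<\rho_H$, the planar equilibrium has $(K-B)/2<V<K-B$. Hence $F'(V)<0$ and $h=F(V)>H_c$. All three parts of the splitting decay, and the Lemma gives (b). ∎

Part (c) is proved together with Theorem 3 below.

*Proof of Theorem 2.* We first find a stable cycle of Eqs. (2), and then control the remaining directions.

*Step 1: a Hopf point.* Parametrize the equilibrium $(V_0,X_0,Y_0)$ by $V_0$, and put $f_0=f(V_0)$ and $g=\beta f_0$. The equilibrium equations give

$$
d:=m+\sigma\rho=\frac{m(m+\sigma)}{g},\qquad X_0=F(V_0),\qquad Y_0=\Big(1-\frac md\Big)X_0 .
$$

Thus $\rho$ decreases with $V_0$. Define

$$
a=f_0F'(V_0),\qquad c=gf'(V_0)X_0,\qquad e=\frac{\sigma^2\rho q}{d},\qquad k=d+e,\qquad \eta=\frac ed .
$$

At the standard parameters, $c=g(1-f_0)(K-V_0)$ and $\eta=(g/m-1)(1-m/d)$. For $\sigma\ge0.8$ and $0.16\le V_0\le0.17$, these formulas yield

$$
\begin{gathered}
0.5\le f_0\le0.516,\quad 0.25\le g\le0.2576,\quad 0\le a\le0.01,\\
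0.0412\le c\le0.0425,\quad d\ge0.776,\quad 0.185\le\eta\le0.288 .
\end{gathered}\tag{6}
$$

They also give $0.72<\rho\le0.8$ and $Y_0\ge0.742\times0.1088>0.08=H_c$.

The characteristic polynomial is

$$
s^3+(k-a)s^2+(c-ak)s+cd,
$$

with Hurwitz determinant $\Xi=c(e-a)-ak(k-a)$. At $V_0=0.17$ we have $a=0$, so $\Xi>0$. At $V_0=0.16$,

$$
\Xi=-0.01\sigma^2+0.0056\sigma-0.00106<0 .
$$

Take the smallest zero of $\Xi$ between these values, and call its weight $\rho_1$. There the eigenvalues are $a-k<0$ and $\pm\mathrm i\omega$, with

$$
\omega^2=\frac{c}{1+\eta-a/d},\qquad 0.178\le\omega\le0.191 .
$$

For $\rho$ slightly above $\rho_1$, we have $\Xi<0$, and the complex pair has positive real part.

*Step 2: supercriticality.* Eliminating $Y$ gives $\beta fX=\Gamma(\partial_t)X$, where

$$
\Gamma(s)=g+s+\frac{es}{s+d}
$$

and the denominator is understood to be cleared. Also $X=F(V)-\partial_t(V+B\ln V)$ and $fX=V(K-V)-\dot V$. With $V=V_0+v$, Eqs. (2) become the scalar equation

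$$
R_1(\partial_t)v+R_2(\partial_t)v^2+R_3(\partial_t)v^3+\dots=0,
$$

where

$$
R_1=-\frac{\chi}{f_0\Gamma},\qquad R_2=\frac\beta\Gamma-1+\frac{Bs}{2V_0^2},\qquad R_3=-\frac{Bs}{3V_0^3},
$$

and $\chi(s)=(s-a)(\Gamma(s)-g)+c$. We have divided by $(s+d)\Gamma(s)$, which is nonzero at $s=0,\mathrm i\omega,2\mathrm i\omega$.

On the center manifold write

$$
v=\zeta+\bar\zeta+b_0|\zeta|^2+b_2\zeta^2+\bar b_2\bar\zeta^2+\dots,\qquad
\dot\zeta=\mathrm i\omega\zeta+c_1\zeta|\zeta|^2+\dots .
$$

The quadratic terms give

$$
b_0=-\frac{2R_2(0)}{R_1(0)}=\frac2{K-V_0},\qquad b_2=-\frac{R_2(2\mathrm i\omega)}{R_1(2\mathrm i\omega)} .
$$

The resonant cubic term gives

$$
c_1=\frac{f_0\Gamma(\mathrm i\omega)\,S}{\chi'(\mathrm i\omega)},\qquad
S=2R_2(\mathrm i\omega)(b_0+b_2)-\frac{\mathrm i\omega B}{V_0^3}. \tag{7}
$$

Put $\theta=\omega/d\le0.247$. Inserting the bounds (6) into $\Gamma(\mathrm iy)=g+\mathrm iy[1+\eta/(1+\mathrm iy/d)]$ gives the following enclosures.

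| | $s=\mathrm i\omega$ | $s=2\mathrm i\omega$ |
|---|---|---|
| $\Gamma$ | $[0.25,0.271]+\mathrm i[0.209,0.247]$ | $[0.25,0.302]+\mathrm i[0.408,0.493]$ |
| $\beta/\Gamma$ | $[1,1.18]-\mathrm i[0.89,1]$ | $[0.40,0.59]-\mathrm i[0.73,0.90]$ |
| $R_2$ | $[0,0.18]-\mathrm i[0.29,0.51]$ | $[-0.60,-0.41]+\mathrm i[0.08,0.47]$ |

The second row can be checked at the corners of the rectangles in the first, since the real and imaginary parts of $1/\Gamma$ are monotone in each coordinate there.

Next, $\operatorname{Re}\chi(2\mathrm i\omega)\le-0.356\times0.408+0.0425<-0.102$. Hence $|R_1(2\mathrm i\omega)|\ge0.34$ and $|b_2|\le2.3$. The term of $S$ containing $b_2$ therefore has modulus at most $2.53$.

We also have $5.88\le b_0\le6.07$ and $\omega B/V_0^3\ge5.79$. So the rest of $S$ has real part in $[0,2.19]$ and imaginary part at most $-9.2$. Consequently

$$
-107^\circ<\arg S<-60^\circ .
$$

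The table gives $37^\circ<\arg\Gamma(\mathrm i\omega)<45^\circ$. Finally, both terms of

$$
\chi'(\mathrm i\omega)=\mathrm i\omega\Big[1+\frac{\eta}{1+\mathrm i\theta}\Big]+(\mathrm i\omega-a)\Big[1+\frac{\eta}{(1+\mathrm i\theta)^2}\Big]
$$

have arguments between $81^\circ$ and $94^\circ$. By Eq. (7), $-164^\circ<\arg c_1<-96^\circ$, so $\operatorname{Re}c_1<0$.

The Hopf normal form [12] now gives a small stable hyperbolic cycle of Eqs. (2) for every $\rho$ slightly above $\rho_1$. On this cycle $Y>H_c$.

*Step 3: the transverse directions.* Let $Q$ replace a vector by its means on $A$ and on $D$, and set

$$
\tilde W=\Pi+(I-Q)W(I-Q).
$$

Balance and symmetry give $WQ=\Pi+O(\varepsilon)$ and $QW=\Pi+O(\varepsilon)$. Hence $W-\tilde W=O(\varepsilon)$. Since this difference is symmetric, the same bound holds in the root-mean-square norm $\|\cdot\|_2$.

With $\tilde W$ in place of $W$, the cycle of Eqs. (2) solves Eqs. (1) exactly. Vegetation perturbations on $D$ decay because $Y>H_c$. As usual for cluster states [13], the other perturbations split between the range and the kernel of $Q$. On the range they obey the variational equation of Eqs. (2). Let $\mathcal L$ be the linearization on the kernel, with its coefficients frozen at the Hopf equilibrium.

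We claim that $\|(s-\mathcal L)^{-1}\|_2$ is bounded on $\operatorname{Re}s\ge0$, uniformly over all admissible networks and patterns with $\varepsilon$ and $|\rho-\rho_1|$ small.

Suppose not. Then there is a sequence with $\varepsilon\to0$, $\rho\to\rho_1$, convergent values of $s$, and unit vectors $(v,h)$ in the kernel such that

$$
\begin{aligned}
(s-a)v&=-f_0h_A+o(1),\\
(s+\sigma\rho+e)h_A-(c/f_0)v&=\sigma(Wh)_A+o(1),\\
(s+m+\sigma)h_D&=\sigma(Wh)_D+o(1).
\end{aligned}\tag{8}
$$

Here we used $m+\sigma-g=\sigma\rho+e$. By their row and column sums, the blocks $W_{AA}$, $W_{DD}$ and $W_{AD}$ have 2-norms at most $\rho$, $q$ and $\sqrt{\rho q}$, up to $o(1)$.

If $h_A\to0$, the third equation gives $h_D\to0$, and the second then gives $v\to0$. This is impossible. We may therefore normalize $\|h_A\|_2=1$, and the first equation shows that the limit of $s$ differs from $a$. Along a subsequence, define the limits

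$$
e'=e+\sigma\rho-\sigma(h_A,Wh_A),\qquad
d'=m+\sigma-\sigma\frac{(h_D,Wh_D)}{\|h_D\|_2^2},\qquad
\xi=\sigma(h_A,Wh_D).
$$

If $h_D\to0$, set $d'=d$. The block bounds give $e\le e'<2k$, $d'\ge d$ and $|\xi|^2\le ed\|h_D\|_2^2$.

Pairing the third equation with $h_D$ gives $\bar\xi=(s+d')\|h_D\|_2^2$. Thus

$$
\xi=\frac{b}{s+d'},\qquad b=|s+d'|^2\|h_D\|_2^2\le ed .
$$

Pairing the second equation with $h_A$ gives $s+e'+c/(s-a)=\xi$. With $k'=e'+d'$ and $\Delta=e'd'-b$, this reads

$$
s^3+(k'-a)s^2+(\Delta+c-ak')s+cd'-a\Delta=0. \tag{9}
$$

The relation $\Xi=0$, together with $d>e$, implies $c>2ak$. The constant term of Eq. (9) is therefore at least $d'(c-ae')>0$. Moreover $\Delta\ge(ed-b)+e(k'-k)$. Using $\Xi=0$ again, the Hurwitz determinant of Eq. (9) is

$$
k'\Delta+c(e'-e)-a(k'-k)(k'+k-a)\ \ge\ k'\big[(ed-b)+(e-2a)(k'-k)\big].
$$

By (6), $e>2a$. A root with $\operatorname{Re}s\ge0$ thus forces $e'=e$, $d'=d$ and $b=ed$. In that case $h_D\not\to0$, and all three block bounds are attained in the limit.

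For a suitable phase $\phi$, the unit vector

$$
x=\sqrt\rho\,h_A+\sqrt q\,\exp(\mathrm i\phi)\,h_D/\|h_D\|_2
$$

then satisfies $(x,Wx)\to\rho^2+2\rho q+q^2=1$. But $x$ has mean zero, so $(x,Wx)\le1-(\ln2)/\tau_0$. This contradiction proves the claim.

The resolvent bound also holds in the maximum norm. Indeed, $W_{ij}\le C_0/N$ gives $\|Wh\|\le C_0\|h\|_2$, which controls the coupling term. The remaining equations are local, with characteristic polynomials

$$
s+m+\sigma\qquad\text{and}\qquad(s-a)(s+k-m)+c. \tag{10}
$$

Both are stable, since $k-m>a$ and $c>2ak$.

The operators $\mathcal L$ are uniformly bounded. A Neumann series extends the resolvent bound slightly into the left half-plane, and a contour integral gives $\|\exp(t\mathcal L)\|\le C\exp(-t/C)$ with a uniform $C$. By Gronwall's inequality, exponential decay survives small time-dependent changes in the coefficients. It therefore holds along all sufficiently small cycles from Step 2.

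Choose a compact interval $J$ of the corresponding weights. The Lemma applies to the system with $\tilde W$, uniformly in $N$. For small $\varepsilon$ it transfers the stable cycle to the system with $W$. ∎

The same estimates give the example with $N=100$ and $P=12$. Write the coupling as $\sigma'(W'-I)$, where $\sigma'=25\sigma/24$ and $W'$ averages over 25 consecutive nodes. There are $\binom{25}{6}=177\,100$ patterns of period 25 with six dead patches per period. All are exactly balanced for $W'$, with $\rho=0.76$. As $\sigma'$ increases from $1$ to $2$, $V_0$ increases from $0.16$ to about $0.168$, and $\Xi$ changes from negative to positive. Steps 2 and 3 apply at its first zero. Just below that coupling, all these patterns carry stable CSOD states whose living patches are exactly synchronized.

*Proof of Theorem 3 and Theorem 1(c).* We use invasion rates of invariant measures, as in permanence theory [14]. Solutions are bounded, because $V_i\le\max(K,V_i(0))$ and

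$$
\frac{d}{dt}\sum_i\pi_i(\beta V_i+H_i)=\sum_i\pi_i[\beta f(V_i)F(V_i)-mH_i].
$$

Suppose that $V_i\to0$ on $D$. A limit point $\nu$ of the time averages of the solution is an invariant probability measure supported on $V_D=0$. Since $\ln V_i$ is bounded above,

$$
\int H_i\,d\nu\ge H_c\qquad(i\in D). \tag{11}
$$

Consider an ergodic component of $\nu$, with averages $\langle\cdot\rangle$, and put $h_j=\langle H_j\rangle$. Each $V_j$ is almost surely zero or almost surely positive. Let $A'$ be the set of positive coordinates, which is disjoint from $D$. For $j\in A'$, apply recurrence and the ergodic theorem to $V_j+B\ln V_j$ and to $V_j$. This gives

$$
h_j=\langle F(V_j)\rangle\le F_m,\qquad \langle f(V_j)H_j\rangle=\langle f(V_j)F(V_j)\rangle .
$$

For every $j$, the herbivore equation gives

$$
\sigma[(I-W)h]_j=\beta\langle f(V_j)H_j\rangle-mh_j. \tag{12}
$$

Outside $A'$, Eq. (12) reads $h_j=\sigma(Wh)_j/(\sigma+m)$. A positive maximum of $h$ must therefore lie in $A'$. Hence all $h_j\le F_m$, and $h_j\le\sigma F_m/(\sigma+m)$ on $D$. Integrating over the components and using (11) gives $\sigma\ge mH_c/(F_m-H_c)=\sigma_c$.

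Next, sum Eq. (12) with weights $\pi_j$:

$$
m\sum_{j\notin A'}\pi_jh_j=\sum_{j\in A'}\pi_j\big\langle[\beta f(V_j)-m]F(V_j)\big\rangle\le[1-\pi(D)]M,
$$

where $M=\max(\beta f-m)F$. Since

$$
(\beta f-m)F=\frac{mH_c}{KV_*}(K-V)(V-V_*),
$$

we have $M=mH_c(K-V_*)^2/(4KV_*)$. Integration and (11) give $mH_c\,\pi(D)\le[1-\pi(D)]M$, which is the second bound in (3).

For Theorem 1(c), fix $i\in D$ and choose a component with $h_i\ge H_c$. The right side of Eq. (12) is bounded. On vectors of $\pi$-mean zero, $I-W$ has the inverse $\int_0^\infty\{\exp[t(W-I)]-\Pi\}\,dt$, of norm $O(\tau_0)$. Hence every $h_j$ equals $\bar h+O(1/\sigma)$, where $\bar h=\sum_j\pi_jh_j\ge H_c-O(1/\sigma)$. Now use the identity

$$
(f_c-f)F-\frac{\alpha B^2}{K(K-B)}(F-H_c)=\frac{rB(K-B-V)^2}{K(K-B)}\ge0 .
$$

It gives $\langle f(V_j)F(V_j)\rangle\le f_c\bar h+O(1/\sigma)$ on $A'$. Summing Eq. (12), we find $m\bar h\le\beta\rho f_c\bar h+O(1/\sigma)$. Thus $\rho\ge\rho_c-O(1/\sigma)$, which proves (c).

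For sharpness take $W_{ij}=1/N$. Every pattern is then exactly balanced, and the transverse polynomials at an equilibrium are those in (10).

Given $\sigma>\sigma_c$, choose $\beta$ so that $\rho_H$ is just below $1$. At $q=0$, Eqs. (2) have a small stable cycle near $V=(K-B)/2$, where $a=0$ and both polynomials (10) are stable. On this cycle $Y$ is close to $\sigma F_m/(\sigma+m)>H_c$. These properties persist at $q=1/N$ for large $N$, giving a CSOD attractor.

Finally, at the standard parameters take $V_0=(K+V_*)/2=91/300$. Then $a<0$ and $X_0=F(V_0)>H_c$. Choose $Y_0$ slightly above $H_c$, and define $\rho$ and $\sigma$ by

$$
mqY_0=\rho M,\qquad \sigma\rho(X_0-Y_0)=mY_0 .
$$

This is an equilibrium of Eqs. (2). Since $a<0$, we have $\Xi>0$ and both polynomials (10) are stable. Letting $Y_0\downarrow H_c$ through values with rational $q$ gives stable network states with $q\to M/(M+mH_c)=(59/91)^2$. ∎

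These results have a direct ecological reading. Herbivores fed by the living patches keep the empty ones bare, a spatial form of apparent competition [15]. Equation (5) shows that, under fast dispersal, the troughs of the cycle never let rare vegetation recover in the long run. History can therefore select among exponentially many permanent mosaics in a uniform habitat.

Reference [4] observed that local extinction need not become global, and Theorem 3 makes this quantitative. At the standard parameters, no patch loses its vegetation when $\sigma<160/289\approx0.554$. At any coupling, the patches that lose it have total weight at most $42.04\%$, whatever the network and the positive initial condition.

In conclusion, we have proved that CSOD is a stable and exponentially abundant state. It occurs on arbitrary networks at strong coupling, and on large rings of every relative range for all $\sigma\ge0.8$. The thresholds $\rho_c$, $\rho_H$ and $\sigma_c$ are explicit, whereas $\sigma_0$, $\varepsilon$ and the length of $J$ are not. The cycles of Theorem 2 have small amplitude. Their continuation to the particular large-amplitude orbits displayed in Ref. [4], and the sizes of their basins, remain open.
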